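\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\ricc}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the second Bochner formula for the Weyl tensor]
{A short proof of the second Bochner formula for the Weyl tensor\\ on four dimensional Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C21, 53C25}

\begin{document}

\begin{abstract}
Catino and Mastrolia computed the Laplacian of $|\nabla W|^2$ on a four dimensional Einstein manifold. We give a short, self-contained proof of their formula, which uses neither derivatives of eigenvectors nor representation theory. We write the curvature of $\Lambda^+$ as an anticommutator of $3\times3$ matrices, and the second Bianchi identity then evaluates the curvature term in one line. As a consequence we also recover their integral identity, together with a pointwise form of their Hessian estimate.
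\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a four dimensional \emph{Einstein manifold}, so that $\ricc=\frac R4\,g$ with constant scalar curvature $R$. Its Weyl tensor $W$ has zero divergence and satisfies the classical Bochner formula (Derdzi\'nski \cite{derd})
\begin{equation}\label{eq-first}
\frac12\Delta|W|^2=|\nabla W|^2+\frac R2|W|^2-3\,W_{ijkl}W_{ijpq}W_{klpq}\,.
\end{equation}
The purpose of this note is to give an elementary proof of the corresponding formula for $\nabla W$, which is the main result of Catino and Mastrolia \cite{cm}.

\begin{theorem}[{\cite[Theorem 1.1]{cm}}]\label{thm-main}
On every four dimensional Einstein manifold,
\begin{equation}\label{eq-main}
\frac12\Delta|\nabla W|^2=|\nabla^2W|^2+\frac{13}{12}R\,|\nabla W|^2-10\,W_{ijkl}W_{ijpq,t}W_{klpq,t}\,.
\end{equation}
If the manifold is oriented, the same identity holds with $W^+$ or $W^-$ in place of $W$.
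\end{theorem}

Commuting derivatives produces cubic terms of type $W*\nabla W*\nabla W$, and the difficulty is to show that they are all multiples of the one in \eqref{eq-main}. We know of two earlier solutions. In \cite[Section 3]{cm}, the tensor $\nabla W^\pm$ is expanded in Derdzi\'nski's eigenframes, and two cubic identities are verified term by term. More recently, the preprints \cite[Proposition 2.4]{oai1} and \cite[Section 2]{oai2} obtained an equation for $\Delta\nabla W^\pm$ which implies \eqref{eq-main}. There $\nabla W^+$ is placed in the representation of spin $(\frac52,\frac12)$ and the curvature terms are projected onto it. The projections are identified by means of the Clebsch--Gordan rule, Casimir operators, a multiplicity one argument and a test on highest weight vectors.

The second argument is the closest to ours, and we share its outline: take the divergence of the Bianchi identity to find $\Delta W^+$, then commute derivatives once more. Our contribution is to remove the algebraic step. We work with the $3\times3$ matrix $P=W^+-\frac R{24}\Id$ and with a parallel two-form $S$ whose values are $3\times 3$ matrices. The Bianchi identity and the curvature $F$ of $\Lambda^+$ take the form
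\[
S_{st}\,\nabla_tP=\nabla_sP\,,\qquad\qquad F_{st}=PS_{st}+S_{st}P\,.
\]
In the curvature term $(\nabla_sP)\,F_{st}\,(\nabla_tP)$ each factor $S_{st}$ therefore stands next to a factor $\nabla P$, which absorbs it. No cubic identity is left to prove.

The matrix description of $W^+$ and of its Bianchi identity is classical, and is familiar from the Pleba\'nski formalism (see \cite{kra,bk}). The anticommutator formula imitates the way in which the curvature of a three dimensional manifold is written in terms of its Schouten tensor.

The same computation gives the following consequences.

\begin{cor}\label{cor-main}
On an oriented four dimensional Einstein manifold one has, at every point,
\begin{equation}\label{eq-hess}
|\nabla^2W^\pm|^2\geq\frac5{12}|\Delta W^\pm|^2\,.
\end{equation}
If the manifold is closed, then
\begin{equation}\label{eq-int}
\int|\nabla^2W^\pm|^2-\frac53\int|\Delta W^\pm|^2+\frac R4\int|\nabla W^\pm|^2=0\,.
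\end{equation}
\end{cor}

Identity \eqref{eq-int} is \cite[Theorem 1.2]{cm}, while \eqref{eq-hess} appears in integrated form in \cite[Sections 7 and 8]{cm}. The proof of Theorem \ref{thm-main} occupies Sections \ref{sec-alg}--\ref{sec-proof} and relies only on the textbook facts listed in Section \ref{sec-def}.

\tableofcontents

\section{Definitions and conventions}\label{sec-def}

Components refer to an orthonormal frame $e_1,\dots,e_4$, and repeated indices are summed. The letters $a,\dots,f$ run from $1$ to $3$, and $i,\dots,t$ from $1$ to $4$. A comma denotes a covariant derivative, $\nabla_s\nabla_t$ is the second covariant derivative, and $\Delta=\nabla_t\nabla_t$. The squared norm of a tensor, or of a matrix, is the sum of the squares of all its components. We set
\[
\mathrm R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}\,,\qquad R_{ijst}=g\big(\mathrm R(e_s,e_t)e_j,e_i\big)\,.
\]
On a four dimensional Einstein manifold, the decomposition of the curvature tensor and the contracted second Bianchi identity give
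\begin{equation}\label{eq-einstein}
R_{ijst}=W_{ijst}+\frac R{12}(\delta_{is}\delta_{jt}-\delta_{it}\delta_{js})\,,\qquad W_{ijkl,j}=0\,.
\end{equation}

Since \eqref{eq-main} is local, we may assume that $M$ is oriented. We identify a two-form $\alpha$ with the skew-symmetric matrix $(\alpha_{ij})$, so that the curvature acts on it by $\alpha\mapsto[\mathrm R(e_s,e_t),\alpha]$. We give $\Lambda^2$ the bundle metric $\frac14\alpha_{ij}\beta_{ij}$. We shall use the following standard facts (see \cite{besse,derd}).
\begin{itemize}
\item[(i)] The splitting $\Lambda^2=\Lambda^+\oplus\Lambda^-$ is orthogonal and parallel, and elements of $\Lambda^+$ commute with elements of $\Lambda^-$. Reversing the orientation exchanges the two summands.
\item[(ii)] Every orthonormal basis $J^1,J^2,J^3$ of $\Lambda^+_x$ satisfies, after changing the sign of $J^3$ if necessary, the quaternion relations
\begin{equation}\label{eq-quat}
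(J^aJ^b)_{st}=-\delta_{ab}\delta_{st}+\eps_{abc}J^c_{st}\,,\qquad J^a_{st}J^b_{st}=4\delta_{ab}\,.
\end{equation}
\item[(iii)] One has $W=W^++W^-$, with $W^\pm\in\Lambda^\pm\otimes\Lambda^\pm$ symmetric and trace-free. Thus
\begin{equation}\label{eq-A}
W^+_{ijkl}=\tfrac12A_{ab}J^a_{ij}J^b_{kl}
\end{equation}
for a symmetric trace-free endomorphism $A$ of $\Lambda^+$.
\end{itemize}
Endomorphisms of $\Lambda^+$ are written as $3\times3$ matrices in a basis satisfying \eqref{eq-quat}. The covariant derivatives of $W^+$ are given by \eqref{eq-A} with $A$ replaced by its covariant derivatives. Hence, by \eqref{eq-quat},
\begin{equation}\label{eq-dict}
|\nabla^mW^+|^2=4|\nabla^mA|^2\,,\qquad
W^+_{ijkl}W^+_{ijpq,t}W^+_{klpq,t}=8\tr\big((\nabla_tA)A(\nabla_tA)\big)\,.
\end{equation}

\section{Two algebraic formulas}\label{sec-alg}

From now on $(M,g)$ is an oriented four dimensional Einstein manifold. Define
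\[
P:=A-\frac R{24}\Id\,,\qquad Z_s:=\nabla_sP=\nabla_sA\,,\qquad
(S_{st})_{ab}:=\tfrac12[J^a,J^b]_{st}=\eps_{abc}J^c_{st}\,.
\]
The matrices $Z_s$ are symmetric and trace-free, and $S_{st}^{\top}=-S_{st}=S_{ts}$. The tensor $S$ is parallel, because it is obtained by restricting the commutator of two-forms to the parallel subbundle $\Lambda^+$.

\begin{lemma}\label{lem-bianchi}
One has
\begin{equation}\label{eq-bianchi}
S_{st}Z_t=Z_s\qquad\text{and}\qquad Z_sS_{st}=Z_t\,.
\end{equation}
\end{lemma}

\begin{proof}
The component of the equation $W_{ijkl,j}=0$ along $J^c_{kl}$ is $J^b_{it}(Z_t)_{bc}=0$. Multiplying by $J^a_{si}$ and using \eqref{eq-quat}, we get $-(Z_s)_{ac}+(S_{st}Z_t)_{ac}=0$. This is the first identity, and the second is its transpose.
\end{proof}

Let $F_{st}$ be the curvature of $\Lambda^+$, that is, $F_{st}\,\alpha=[\mathrm R(e_s,e_t),\alpha]$. It is a skew-symmetric $3\times3$ matrix, and $F_{ts}=-F_{st}$.

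\begin{lemma}\label{lem-curv}
One has
\begin{equation}\label{eq-curv}
F_{st}=PS_{st}+S_{st}P\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix a point, and choose the basis there so that $A=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$. By \eqref{eq-einstein} and \eqref{eq-A}, the self-dual part of $\mathrm R(e_s,e_t)$ is $\frac12\sum_c(\lambda_c+\frac R{12})J^c_{st}\,J^c$. The anti-self-dual part commutes with $\Lambda^+$, and $[J^c,J^b]=-2\eps_{abc}J^a$. Therefore
\[
(F_{st})_{ab}=-\sum_c\Big(\lambda_c+\frac R{12}\Big)\eps_{abc}J^c_{st}\,.
\]
Only distinct $a,b,c$ contribute. For these, $\tr A=0$ gives $-(\lambda_c+\frac R{12})=(\lambda_a-\frac R{24})+(\lambda_b-\frac R{24})$, which is the sum of the $a$-th and $b$-th diagonal entries of $P$.
\end{proof}

By \eqref{eq-curv}, the Ricci identity for $P$ reads
\begin{equation}\label{eq-ricci}
\nabla_sZ_t-\nabla_tZ_s=[F_{st},P]=[S_{st},P^2]\,.
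\end{equation}

\section{The first Bochner formula}\label{sec-first}

The next lemma is the classical equation for $\Delta W^+$; pairing it with $A$ leads to \eqref{eq-first}. We include the proof for completeness.

\begin{lemma}\label{lem-lap}
One has
\begin{equation}\label{eq-lap}
\Delta P=-6P^2+2|P|^2\Id\,.
\end{equation}
\end{lemma}

\begin{proof}
For a symmetric matrix $X$, \eqref{eq-quat} gives $(S_{st}XS_{st})_{ad}=4\,\eps_{abe}\eps_{cde}X_{bc}$, that is,
\[
S_{st}XS_{st}=4X-4(\tr X)\Id\,,\qquad\text{and in particular}\qquad S_{st}S_{st}=-8\Id\,.
\]
Taking the divergence of $Z_s=S_{st}Z_t$ and using \eqref{eq-ricci}, we find
\[
\Delta P=S_{st}\nabla_sZ_t=\tfrac12S_{st}[S_{st},P^2]=\tfrac12\big(-8P^2-4P^2+4|P|^2\Id\big)\,.\qedhere
\]
\end{proof}

\section{The second Bochner formula: proof of Theorem \ref{thm-main}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{eq-curv} and \eqref{eq-bianchi}, $\nabla_tF_{st}=Z_tS_{st}+S_{st}Z_t=-Z_s+Z_s=0$. Hence \eqref{eq-ricci}, followed by the Ricci identity for the matrix valued one-form $Z$, gives
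\begin{equation}\label{eq-comm}
\Delta Z_s=\nabla_t\nabla_sZ_t-[F_{st},Z_t]=\nabla_s\Delta P+\frac R4Z_s-2[F_{st},Z_t]\,.
\end{equation}
We take the inner product with $Z_s$, and write $Q:=\tr(Z_sPZ_s)$. Since $\tr Z_s=0$, Lemma \ref{lem-lap} yields
\begin{equation}\label{eq-Q1}
\tr(Z_s\nabla_s\Delta P)=-6\tr\big(Z_s(Z_sP+PZ_s)\big)=-12\,Q\,.
\end{equation}
Next, $\tr(Z_sZ_tF_{st})=-\tr(Z_sF_{st}Z_t)$ by transposition. So Lemmas \ref{lem-curv} and \ref{lem-bianchi} yield
\begin{equation}\label{eq-Q2}
\tr\big(Z_s[F_{st},Z_t]\big)=2\tr\big(Z_sP\,(S_{st}Z_t)+(Z_sS_{st})\,PZ_t\big)=4\,Q\,.
\end{equation}
Since $\frac12\Delta|Z|^2=|\nabla Z|^2+\tr(Z_s\Delta Z_s)$, equations \eqref{eq-comm}--\eqref{eq-Q2} give
\begin{equation}\label{eq-P}
\frac12\Delta|Z|^2=|\nabla Z|^2+\frac R4|Z|^2-20\,Q\,.
\end{equation}
Substituting $Z=\nabla A$ and $P=A-\frac R{24}\Id$, and noting that $\frac14+\frac{20}{24}=\frac{13}{12}$, we obtain
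\[
\frac12\Delta|\nabla A|^2=|\nabla^2A|^2+\frac{13}{12}R\,|\nabla A|^2-20\tr\big((\nabla_tA)A(\nabla_tA)\big)\,.
\]
By \eqref{eq-dict}, four times this identity is \eqref{eq-main} for $W^+$. Reversing the orientation gives it for $W^-$. Finally, in each term of \eqref{eq-main} any two factors are contracted along a pair of two-form indices. As $\Lambda^+$ and $\Lambda^-$ are orthogonal and parallel, there are no mixed terms, and the identity for $W$ is the sum of those for $W^+$ and $W^-$.
\end{proof}

\begin{rem}
The proof also determines $\Delta\nabla W^+$ itself. Let $Y_s$ be any symmetric trace-free matrices with $S_{st}Y_t=Y_s$. Using $Y_s$ as the left factor in \eqref{eq-Q1} and \eqref{eq-Q2}, we get
\[
\tr(Y_s\Delta Z_s)=\frac{13}{12}R\tr(Y_sZ_s)-20\tr(Y_sAZ_s)\,.
\]
Since $S$ is parallel, $\Delta Z$ satisfies the same linear conditions as $Y$, and so it is determined by these inner products. For $R=12$ this is the equation of \cite{oai1,oai2}. The Bianchi identity enters their computation in the form $[S_{st},Z_t]=2Z_s$, which is the sum of the two identities \eqref{eq-bianchi}. Keeping these two apart is what makes \eqref{eq-Q2} immediate.
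\end{rem}

\section{Some pointwise and integral estimates}\label{sec-int}

\begin{proof}[Proof of Corollary \ref{cor-main}]
It is enough to consider $W^+$, and hence, by \eqref{eq-A}, the matrix $P$. By \eqref{eq-ricci} and \eqref{eq-lap}, the symmetric matrices $D_{st}:=\nabla_sZ_t-\nabla_tZ_s$ satisfy $D_{st}=-\frac16[S_{st},\Delta P]$. Moreover $S_{st}D_{st}=2\Delta P$ by \eqref{eq-bianchi}. Transposing one of the two terms of the commutator, we find
\[
|D|^2=-\tfrac16\tr\big(D_{st}[S_{st},\Delta P]\big)=\tfrac13\tr\big((\Delta P)\,S_{st}D_{st}\big)=\tfrac23|\Delta P|^2\,.
\]
The skew-symmetric part $\frac12D_{st}$ and the trace part $\frac14\delta_{st}\Delta P$ are orthogonal components of $\nabla_s\nabla_tP$. Thus $|\nabla^2P|^2\geq(\frac16+\frac14)|\Delta P|^2$, which is \eqref{eq-hess}.

Using \eqref{eq-Q1} to eliminate $Q$ from \eqref{eq-P}, we have
\[
\frac12\Delta|\nabla P|^2=|\nabla^2P|^2+\frac R4|\nabla P|^2+\frac53\langle\nabla P,\nabla\Delta P\rangle\,.
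\]
On a closed manifold, integration by parts gives \eqref{eq-int}.
\end{proof}

\begin{rem}
Inserting \eqref{eq-hess} in \eqref{eq-int}, we obtain $\int|\nabla^2W^\pm|^2\geq\frac R{12}\int|\nabla W^\pm|^2$ on a closed manifold. This is the inequality of \cite[Proposition 1.4]{cm}; we do not discuss its equality case.
\end{rem}

\end{document}
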